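# A short proof that the central charge of a factorizable Hopf algebra is an integer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Sommerhäuser and Zhu on the Gauss sums of a semisimple factorizable Hopf algebra. Evaluating one three-component link in two ways gives a formula for the Galois conjugates of certain colored Gauss sums. The theorem follows from five special cases of this formula and a comparison with the classical Gauss sum. The proof does not use the congruence subgroup theorem, the Galois symmetry of the twists, or group cohomology.

## 1. The theorem and its proofs

Let $A$ be a semisimple factorizable Hopf algebra of dimension $n$ over a field of characteristic zero. Let $u$ be its Drinfel'd element, $N$ the order of $u$, and $\chi_R$ the character of the regular representation. The *Hopf symbol* $\left(\frac qA\right)$ is $\chi_R(u^{-q})/\chi_R(u^{-1})$ if $\gcd(q,N)=1$, and $0$ otherwise.

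**Theorem** (Sommerhäuser–Zhu [SZ1, Thm. 4.3]).

1. *If $n$ is odd, then $\chi_R(u^{-1})=(-1)^{(n-1)/2}\chi_R(u)$, and $\left(\frac qA\right)$ equals the Jacobi symbol $\left(\frac qn\right)$ for all $q\in\mathbb Z$.*
2. *For every $n$, we have $\chi_R(u^{-1})^4=\chi_R(u)^4$.*

### Earlier proofs

Part 2 is the hard part. Its proof in [SZ1] rests on three substantial results:

- the projective congruence subgroup theorem [SZ2];
- the Galois symmetry $\theta_{\sigma.i}=\sigma^2(\theta_i)$ of the twists [SZ2];
- Beyl's computation of the Schur multiplier of $\mathrm{SL}(2,\mathbb Z/N)$ [Be].

Coste and Gannon [CG] had obtained the same conclusion by assuming Galois symmetry for the normalized $T$-matrix. Dong, Lin and Ng proved that assumption for all modular categories [DLN, Thm. II], and deduced part 2 for all integral modular categories [DLN, Prop. 6.7]. Theirs is the shortest deduction I know. However, their Theorem II depends on the congruence subgroup theorem of Ng and Schauenburg [NS], on Beyl's theorem, and on generalized Frobenius–Schur indicators. I know of no earlier proof of part 2 that avoids the congruence subgroup theorem.

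### What is new

The contribution is a direct proof of part 2, given in Sections 3 and 4, from the textbook facts listed in Section 2. It uses none of the three results above and does not reprove them. It also needs no representation of the modular group, no Drinfel'd double, and no Galois permutation of the simple modules.

The new idea is to combine formula (6) below with the evident symmetry $\overline{h(a,b)}=h(b,a)$ of its coefficient. Part 1 is then a corollary of part 2.

Several ingredients have precedents, although all are proved here.

- Lemma 1 is in substance a special case of the indicator formula of [NS]. See [BJT] for the relation between indicators and periodic braids.
- Applying Galois automorphisms to the trace of a rotation is a standard device in the theory of indicators [KSZ, NS].
- Equation (7) is a case of [SZ1, Cor. 2.5].
- Lemma 3 is known [EG2, KSZ], and the final comparison with the classical Gauss sum follows [SZ1, §2.6].

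## 2. Standard facts and notation

The structure constants of $A$ and of its R-matrix $R$ lie in a finitely generated field, which embeds in $\mathbb C$. The hypotheses and conclusions are unaffected by change of base field, so we work over $\mathbb C$. We write $\zeta_m$ for a primitive $m$-th root of unity. For $k$ prime to $m$, we write $\sigma_k$ for the automorphism $\zeta_m\mapsto\zeta_m^k$ of $\mathbb Q(\zeta_m)$.

Let $V_i$ be the simple modules, with $V_0$ trivial, $V_{i^*}\cong V_i^*$ and $d_i=\dim V_i$. We use the following facts.

**(F1) Ribbon structure** [LR], [T, §XI.3]. The antipode is an involution, so $\theta:=u^{-1}$ is a ribbon element whose quantum trace is the ordinary trace. It satisfies $\Delta(\theta)=R_{21}R\,(\theta\otimes\theta)$. It acts on $V_i$ by a scalar $\theta_i$, with $\theta_{i^*}=\theta_i$ and $\theta_0=1$.

**(F2) The $S$-matrix** [Sch], [T, §II.3.8]. The matrix $S_{ij}=\operatorname{tr}(R_{21}R\mid V_i\otimes V_j)$ is symmetric, $S_{0j}=d_j$, and $\sum_jS_{ij}S_{jl}=n\,\delta_{i,l^*}$.

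**(F3) Link invariants** [RT], [T, Ch. I]. Framed oriented links in the 3-sphere, colored by modules, have an isotopy invariant. Reversing a component amounts to dualizing its color.

A framed braid acts $A$-linearly on the tensor product of its colors, and the full twist of all its ribbons acts as $\theta$. The invariant of its closure is the trace of this operator. Adding the braid axis, 0-framed, positively linked and colored $V_j$, inserts a central element $\omega_j\in A$ into the trace. This element acts on $V_l$ by $S_{jl}/d_l$, and the $\omega_j$ multiply according to the fusion rules.

**(F4) Gauss sums and Vafa's theorem** [BK, Cor. 3.1.11, Thm. 3.1.19]. The $\theta_i$ are roots of unity. Put
$$\tau_a=\chi_R(\theta^a)=\sum_i d_i^2\theta_i^a,\qquad \tau=\tau_1,\qquad \alpha=\tau/\bar\tau .$$
Then $\tau\bar\tau=n$, and $\alpha$ is a root of unity.

**(F5) The regular module.** For every module $X$, we have $X\otimes A\cong A\otimes X\cong A^{\oplus\dim X}$.

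Since $\chi_R(u^{-1})=\tau$ and $\chi_R(u)=\bar\tau$, part 2 of the theorem says that $\alpha^4=1$. Fix $M\ge1$ with $\theta^M=1$ and $\alpha^M=1$.

On $V_i\otimes V_j$, the element $R_{21}R$ acts as $\theta_i^{-1}\theta_j^{-1}\theta$, whose $M$-th power is $1$. Hence $S_{ij}\in\mathbb Q(\zeta_M)$, and $\overline{S_{ij}}$ is the trace of the inverse operator. That trace is the invariant of the negative Hopf link, so $\overline{S_{ij}}=S_{ij^*}$.

For $a,b\in\mathbb Z$, define
$$g_a(i)=\chi_R(\theta^a\omega_i)=\sum_l S_{il}\,d_l\,\theta_l^a,$$
$$h(a,b)=\frac1n\sum_j d_j\theta_j^{-a}g_b(j)=\frac1n\sum_{j,l}d_jd_l\,S_{jl}\,\theta_j^{-a}\theta_l^{b}.$$
These numbers lie in $\mathbb Q(\zeta_M)$, and $g_a(0)=\tau_a$. Since $S$ is invertible, **for each $a$ there is an $i$ with $g_a(i)\ne0$.**

We record three identities. Conjugating the double sum and replacing $l$ by $l^*$ gives
$$\overline{h(a,b)}=h(b,a).\tag{1}$$
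By (F2), $\sum_jg_b(j)S_{jl}=n\,d_l\theta_l^b$, which says that
$$\theta^b=\frac1n\sum_jg_b(j)\,\omega_j.\tag{2}$$
By (F1) and (F5),
$$g_1(j)=\operatorname{tr}\big(R_{21}R\,(1\otimes\theta)\mid V_j\otimes A\big)=\theta_j^{-1}\operatorname{tr}(\theta\mid V_j\otimes A)=\tau d_j\theta_j^{-1}.$$
Conjugating gives $g_{-1}(j)=\bar\tau d_j\theta_j$. Therefore
$$h(a,1)=\frac{\tau\,\tau_{-a-1}}n,\qquad h(2,-1)=\frac{\bar\tau^2}{n}=\alpha^{-1}.\tag{3}$$

## 3. One link, two braids

**Lemma 1.** *For every $a\ge1$ and every $i$, there is an $A$-linear operator $\rho$ on $V_i\otimes A^{\otimes a}$ such that*
$$\rho^a=\theta_i^{-1}\theta,\tag{4}$$
$$\operatorname{tr}(\rho\,\omega_j)=d_j\theta_j^{-a}g_a(i)\quad\text{for all }j.\tag{5}$$

*Proof.* Let $\beta_a$ be the following framed braid on $a+1$ strands. The central strand stays at $0\in\mathbb C$, with constant framing. The other strands start at the $a$-th roots of unity and rotate positively about $0$ through the angle $2\pi/a$. Their ribbons lie in the cylinder over the unit circle.

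Color the central strand by $V_i$ and the others by $A$, and let $\rho$ be the resulting operator. The braid $\beta_a^a$ is the full twist of all the ribbons, except that the central ribbon is not itself twisted. This gives (4).

Now consider the sphere $\{(z,w)\in\mathbb C^2:|z|^2+|w|^2=2\}$. For coprime $a,b\ge1$, let $L_{a,b}$ be the link with components
$$K=\{(\sqrt2\,t,0)\},\qquad \gamma=\{(t^a,t^b)\},\qquad K'=\{(0,\sqrt2\,t)\},$$
where $t$ runs counterclockwise over the unit circle. The positive Hopf link $K\cup K'$ is 0-framed, and $\gamma$ is framed by a ribbon in the torus $|z|=|w|=1$.

The complement of $K'$ is fibered by the discs $\arg z=s$, each with coordinate $w$. Such a disc meets $K$ at $w=0$. It meets $\gamma$ at the $a$-th roots of unity rotated through the angle $bs/a$. Thus $K\cup\gamma$ is the closure of $\beta_a^b$, and $K'$ is its axis.

The map $(z,w)\mapsto(w,z)$ lies in the connected group $U(2)$, so it is isotopic to the identity. It carries $L_{a,1}$ to $L_{1,a}$, preserves orientations and framings, and exchanges $K$ with $K'$.

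Color the components $K,\gamma,K'$ of $L_{a,1}$ by $V_i,A,V_j$. Its invariant is $\operatorname{tr}(\rho\,\omega_j)$. After the exchange, the link is the closure of $\beta_1^a$, colored by $V_j$ and $A$, together with an axis colored by $V_i$. By the case $a=1$ of (4), $\beta_1$ acts on $V_j\otimes A$ as $\theta_j^{-1}\theta$. Hence, by (F5),
$$\operatorname{tr}(\rho\,\omega_j)=\theta_j^{-a}\operatorname{tr}(\theta^a\omega_i\mid V_j\otimes A)=\theta_j^{-a}d_j\,\chi_R(\theta^a\omega_i).\qquad\square$$

**Lemma 2.** *Let $a\ge1$ and $b\in\mathbb Z$, and suppose that $1+ab$ is prime to $M$. Then for all $i$,*
$$\boxed{\ \sigma_{1+ab}\big(g_a(i)\big)=h(a,b)\,\theta_i^{-b}\,g_a(i).\ }\tag{6}$$

*Proof.* Take $\rho$ as in Lemma 1, and put $k=1+ab$. By (5) with $j=0$, we have $\operatorname{tr}\rho=g_a(i)$. By (4), $\rho^{aM}=1$. Since $k$ is prime to $aM$, summing over eigenvalues gives $\sigma_k(\operatorname{tr}\rho)=\operatorname{tr}\rho^k$. By (4), (2) and (5),
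$$\operatorname{tr}\rho^{k}=\theta_i^{-b}\operatorname{tr}(\rho\,\theta^b)=\theta_i^{-b}\cdot\frac1n\sum_jg_b(j)\,d_j\theta_j^{-a}\,g_a(i)=h(a,b)\,\theta_i^{-b}g_a(i).\qquad\square$$

## 4. Proof of part 2

For nonzero $x\in\mathbb Q(\zeta_M)$, put $\varphi(x)=x/\bar x$. The map $\varphi$ is multiplicative and commutes with each $\sigma_k$. It sends real numbers to $1$ and roots of unity to their squares. For $k$ prime to $M$, we have $\tau_k=\sigma_k(\tau)\neq0$, and therefore $\varphi(\tau_k)=\alpha^k$.

Write $M=2^rm$ with $m$ odd.

**Step 1: the order of $\alpha$ divides $2^r$.** Choose $e\ge1$ with
$$e\equiv0\pmod{2^r},\qquad e\equiv1\pmod m.$$
Then $e^2\equiv e\pmod M$, and $1+e$ is prime to $M$. Choose $i$ with $g_e(i)\ne0$. The left side of (6) is the same for $(a,b)=(e,1)$ and for $(a,b)=(e,e)$. Hence
$$h(e,1)=\theta_i^{1-e}\,h(e,e).$$
By (3), the left side is $\tau\tau_{-e-1}/n\ne0$. By (1), $h(e,e)$ is real. Applying $\varphi$ gives
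$$\alpha^{-e}=\theta_i^{2(1-e)}.$$
Raising this to the power $e$ gives $\alpha^e=1$. So the order of $\alpha$ divides $\gcd(e,M)=2^r$.

**Step 2: $\alpha^4=1$.** Choose $c\ge1$ with
$$c\equiv1\pmod{2^r},\qquad c\equiv-1\pmod m.$$
Then $c$ and $k=1+2c$ are prime to $M$, and $\alpha^c=\alpha$ by Step 1.

Formula (6) with $(a,b)=(c,2)$ and $i=0$ reads $\tau_{kc}=h(c,2)\,\tau_c$. Thus
$$\varphi\big(h(c,2)\big)=\alpha^{c(k-1)}=\alpha^{2c^2}=\alpha^2.$$

Next choose $i$ with $g_2(i)\ne0$. For $(a,b)=(2,-1)$, the automorphism in (6) is complex conjugation. By (3), the formula reads $\overline{g_2(i)}=\alpha^{-1}\theta_i\,g_2(i)$, that is,
$$\varphi\big(g_2(i)\big)=\alpha/\theta_i.\tag{7}$$
Formula (6) with $(a,b)=(2,c)$ gives $h(2,c)=\theta_i^c\,\sigma_k(g_2(i))/g_2(i)$. Hence
$$\varphi\big(h(2,c)\big)=\theta_i^{2c}\,(\alpha/\theta_i)^{k-1}=\alpha^{2c}=\alpha^2.$$

By (1), $h(2,c)$ and $h(c,2)$ are complex conjugates, so their images under $\varphi$ are mutually inverse. Therefore $\alpha^4=1$. $\square$

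## 5. Proof of part 1

We need the following result of Etingof–Gelaki [EG2] and Kashina–Sommerhäuser–Zhu [KSZ]. It is quoted without proof in [SZ1]. For completeness we prove it, adapting arguments from [KSZ] and [EG1, EG2, E].

**Lemma 3.** *The numbers $n$ and $N$ have the same prime divisors.*

*Proof.* Let $p$ be a prime not dividing $N$. Take $\rho$ from Lemma 1 with $a=p$ and $i=0$. It preserves the space $W$ of invariants of $A^{\otimes p}$, which has dimension $n^{p-1}$ by (F5). By (4), $\rho^p=1$ on $W$. By (F2), the projection onto $W$ is $\frac1n\sum_jd_j\omega_j$. So (5) gives
$$\operatorname{tr}(\rho\mid W)=\tau_{-p}\tau_p/n=\sigma_p(\bar\tau\tau)/n=1,$$
where $\sigma_p$ acts on $\mathbb Q(\zeta_N)$. This trace is a sum of $n^{p-1}$ roots of unity of order dividing $p$. Reducing modulo $1-\zeta_p$ gives $n^{p-1}\equiv1\pmod p$. Hence $p\nmid n$.

For the converse, fix $i$ and put $D(X)=\det(R_{21}R\mid X\otimes V_i)$. The hexagon axioms give
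$$D(X\otimes Y)=D(X)^{\dim Y}D(Y)^{\dim X}.$$
Since $A\otimes A\cong A^{\oplus n}$, we get $D(A)^n=D(A)^{2n}$, so $D(A)^n=1$.

Now take determinants in $\Delta(\theta)=R_{21}R\,(\theta\otimes\theta)$ on $A\otimes V_i\cong A^{\oplus d_i}$. The factor $\det(\theta\mid A)^{d_i}$ cancels, leaving $1=D(A)\,\theta_i^{nd_i}$. Hence $\theta_i^{n^2d_i}=1$.

Finally, the $\mathbb Z$-span of the $\omega_j$ is a ring, so their eigenvalues $S_{ji}/d_i$ are algebraic integers. Hence so is $n/d_i^2=\sum_j|S_{ji}/d_i|^2$, and $d_i$ divides $n$. Thus $N$ divides $n^3$. $\square$

Now let $n$ be odd, so that $N$ is odd too. The classical Gauss sum $G=\sum_{x=0}^{n-1}\zeta_n^{x^2}$ satisfies
$$G^2=(-1)^{(n-1)/2}n,\qquad \sigma_q(G)=\left(\frac qn\right)G\quad\text{for }\gcd(q,n)=1$$
[BEW, Cor. 1.2.3, Thm. 1.5.2].

Since $\tau^2=\alpha n$, part 2 gives $\tau^8=n^4=G^8$. So $\tau/G$ is an eighth root of unity in $\mathbb Q(\zeta_{nN})$. Every root of unity in this field has order dividing $2nN$, and $nN$ is odd. Therefore $\tau=\pm G$.

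It follows that $\alpha=\tau^2/n=(-1)^{(n-1)/2}$, which is the first assertion of part 1. If $q$ is prime to $nN$, then
$$\left(\frac qA\right)=\frac{\sigma_q(\tau)}{\tau}=\frac{\sigma_q(G)}G=\left(\frac qn\right).$$
For all other $q$, both symbols vanish by Lemma 3. This completes the proof of the theorem. $\square$

## 6. Remarks

**Integral modular categories.** Sections 2–4 apply to any modular category whose dimensions $d_i$ are positive integers. Replace $A$ by the object $\bigoplus_iV_i^{\oplus d_i}$, which satisfies (F5). Read $\theta$ and $\omega_j$ as natural endomorphisms of the identity functor. The categorical trace of an endomorphism of $X$ is then its ordinary trace on $\operatorname{Hom}(A,X)$, so the eigenvalue argument in Lemma 2 is unchanged. This recovers $\alpha^4=1$ in the generality of Dong, Lin and Ng.

In that generality the exponent $4$ is optimal, by the semion example [SZ1, §5.6]. We make no claim about the conjecture of [SZ1] that $\alpha^2=1$ for Hopf algebras.

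**Origin of the argument.** When $1+ab$ is a unit modulo $M$, the number $h(a,b)$ resembles a Dennis–Stein symbol in $K_2(\mathbb Z/M)$, and (1) corresponds to the antisymmetry of that symbol. This analogy suggested Section 4, but it is not used in the proof.
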